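\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\T}{{\mathbb T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\csmT}{c^T_{\mathrm{SM}}}
\newcommand{\csmTh}{c^{T,\hbar}_{\mathrm{SM}}}
\newcommand{\qede}{\hfill$\lrcorner$}
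\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Segre}{s}

\begin{document}

\title[Exotic Verma cycles and positivity with unequal parameters]{Exotic Verma cycles and positivity of Chern--Schwartz--MacPherson classes of Schubert cells with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern--Schwartz--MacPherson (CSM) classes of Schubert cells are generated by Demazure--Lusztig operators. These operators admit a deformation with one parameter for each conjugacy class of reflections, under which each Schubert coefficient of a CSM class becomes a polynomial. For equal parameters, Aluffi, Mihalcea, Sch\"urmann and Su identified the CSM class with a Segre class and concluded that it is effective. We extend both results to independent parameters, for all finite Weyl groups. The deformed class is the Segre class of an effective `exotic Verma cycle', built from the Jantzen filtration of the adjoint representation in characteristic $2$ or $3$. Each of the polynomials has non-negative coefficients, also equivariantly, and in the non-equivariant case the coefficients form a log-concave sequence. Positivity extends to symmetrizable Kac--Moody groups with one parameter for each $p$-adic valuation of the squared root lengths. This covers all affine Weyl groups with arbitrary parameters. As applications we compare the ordinary CSM classes for a group with those for its Langlands dual and for its long root subgroup.
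\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

MacPherson \cite{Mac} attached to every constructible subset of a complex algebraic variety a homology class, its \emph{Chern--Schwartz--MacPherson} (CSM) class. An equivariant version is due to Ohmoto \cite{Ohm}. Aluffi and Mihalcea \cite{AM09,AM16} computed these classes for the Schubert cells of a flag manifold, and conjectured that they are positive in the Schubert basis. Huh \cite{Huh16} proved this for Grassmannians. Aluffi, Mihalcea, Sch\"urmann and Su \cite[Theorem 1.3]{AMSS} then showed that the CSM class of a cell in $G/B$ is, up to an explicit factor, the Segre class of the characteristic cycle of a Verma $\mathcal D$-module. They deduced that its non-equivariant Schubert coefficients are non-negative \cite[Corollary 1.4]{AMSS}.

The computation in \cite{AM16} uses operators from the graded affine Hecke algebra. This algebra has one parameter for each conjugacy class of reflections \cite{Lus}, and CSM classes correspond to setting all parameters equal to $1$. If there are several conjugacy classes, a Schubert coefficient of a CSM class is therefore the sum of the coefficients of a polynomial in the parameters. The goal of this paper is to prove that the Segre class formula and the positivity hold for each of these coefficients separately.

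\subsection{Statement of results}
Let $G$ be a complex simple group, with Borel subgroup $B$, maximal torus $T$, Weyl group $W$ and positive roots $R^+$. Write $X(w)^\circ\subseteq X(w)$ for the Schubert cells and varieties in $X=G/B$. Assume for now that there are two root lengths, and let $p\in\{2,3\}$ be the ratio of their squares. Let $\hbar_0,\hbar_1$ be independent variables. Put $\hbar_\beta=\hbar_0$ if the root $\beta$ is long, and $\hbar_\beta=\hbar_1$ if it is short. Consider the operators
\[
\cT_i=\hbar_{\alpha_i}\partial_i-\mathfrak s_i\qquad\text{on } H^T_*(X)[\hbar_0,\hbar_1],
\]
where $\partial_i$ is the Bernstein--Gelfand--Gelfand operator and $\mathfrak s_i$ is the right action of the simple reflection $s_i$. For $w=s_{i_1}\cdots s_{i_\ell}$ define
\begin{equation}\label{E:def}
\csmTh(X(w)^\circ):=\cT_{i_\ell}\cdots\cT_{i_1}[X(\id)]_T=\sum_{v\le w}c^T_\hbar(v;w)\,[X(v)]_T .
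\end{equation}
Let $c_\hbar(v;w)\in\Z[\hbar_0,\hbar_1]$ be obtained from $c^T_\hbar(v;w)$ by setting all roots equal to $0$. It is homogeneous of degree $\ell(v)$. By \cite[Theorem 6.4]{AM16}, the class \eqref{E:def} specializes at $\hbar_0=\hbar_1=1$ to the equivariant CSM class $\csmT(X(w)^\circ)$. Thus $c_\hbar(v;w)$ specializes to the ordinary CSM coefficient $c(v;w)$.

Equivariant Schubert calculus does not depend on the ground field, so we may pass to the flag variety in characteristic $p$. There we use a vector bundle $E=E_0\oplus E_1$ with the same Chern roots as the cotangent bundle, the long roots occurring in $E_0$ and the short roots in $E_1$. Let $C$ be a cycle in $E$ that is stable under $T$ and under dilation of each summand. Let $\overline C$ be its closure in
\[
\overline q:\Pbb(E_0\oplus\one)\times_X\Pbb(E_1\oplus\one)\longrightarrow X,
\]
and let $\zeta_0,\zeta_1$ be the equivariant first Chern classes of the two bundles $\mathcal O(1)$. The Segre class of $C$ is the formal series
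\begin{equation}\label{E:segre}
\Segre^T_\hbar(C):=\sum_{a,b\ge0}\hbar_0^{-a}\hbar_1^{-b}\;\overline q_*\bigl(\zeta_0^a\zeta_1^b\cap[\overline C]\bigr).
\end{equation}

\begin{theorem}\label{thm:main}
For every $w\in W$ there is an effective cycle $\Lambda_w$ in $E$, of dimension $\dim X$, such that
\[
\csmTh(X(w)^\circ)=\Bigl(\prod_{\alpha\in R^+}(\hbar_\alpha+\alpha)\Bigr)\,\Segre^T_\hbar(\Lambda_w).
\]
\end{theorem}

The cycle is constructed in \S\ref{ss:segre}, and we call it the \emph{exotic Verma cycle}. The same construction gives positivity.

\begin{theorem}[Positivity with unequal parameters]\label{thm:pos}
Let $v\le w$.
\begin{itemize}
\item[(a)] The polynomial $c^T_\hbar(v;w)$ is a non-negative integer combination of products
\[
\hbar_0^a\,\hbar_1^b\prod_{\beta\in K}(\hbar_\beta+\beta),\qquad K\subseteq R^+ .
\]
\item[(b)] Write $c_\hbar(v;w)=\sum_k m_k\,\hbar_0^{\ell(v)-k}\hbar_1^{k}$. The $m_k$ are non-negative integers, not all zero, and they form a log-concave sequence with no internal zeros.
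\end{itemize}
\end{theorem}

The push-forward to $G/P$ sends each Schubert class to a Schubert class or to zero. Hence the same statements hold in every partial flag manifold. In the notation of part (b), the positivity theorem of \cite{AMSS} says that $\sum_k m_k\ge0$. Applied to the Langlands dual group $G^\vee$, it says that $\sum_k p^{-k}m_k\geq0$.

Control of the individual $m_k$ has consequences for ordinary CSM classes over $\mathbb C$. Let $\ell_0(v)$ and $\ell_1(v)$ be the numbers of long and of short simple reflections in a reduced word for $v$.

\begin{corol}\label{cor:ordinary}
\begin{itemize}
\item[(a)] The CSM coefficients $c^\vee(v;w)$ of $G^\vee$ satisfy
\[
p^{-\ell_0(v)}\,c(v;w)\le c^\vee(v;w)\le p^{\ell_1(v)}\,c(v;w).
\]
\item[(b)] Let $H\subseteq G$ be generated by $T$ and the long root subgroups. Then the CSM class of $X(w)^\circ\smallsetminus (B\cap H)wB/B$ is effective.
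\end{itemize}
\end{corol}

The proof of positivity does not need $W$ to be finite. Let $(a_{ij})$ be a symmetrizable generalized Cartan matrix, and choose positive integers $d_i$ with $d_ja_{ij}=d_ia_{ji}$. Thus $d_i$ is inversely proportional to the squared length of $\alpha_i$. Fix any prime $p$, let $\nu(i)$ be the $p$-adic valuation of $d_i$, and put
\begin{equation}\label{E:param}
\hbar_{\alpha_i}:=\hbar_{\nu(i)},
\end{equation}
where $\hbar_0,\hbar_1,\hbar_2,\dots$ are independent variables. The setting above is the case of finite type with $d_i\in\{1,p\}$.

\begin{theorem}\label{thm:KM}
For every symmetrizable Kac--Moody flag variety and every prime $p$, the coefficients $c^T_\hbar(v;w)$ defined by \eqref{E:def} and \eqref{E:param} are polynomials in the $\hbar_j$ and the simple roots, with non-negative integer coefficients.
\end{theorem}

Every irreducible affine Weyl group has a Cartan matrix for which \eqref{E:param} gives each conjugacy class of reflections its own variable; see \S\ref{ss:coxeter}. So for finite and affine Weyl groups we obtain positivity for all the parameters that the braid relations allow. In simply laced finite types there is only one parameter. The specialization of Theorem~\ref{thm:KM} to equal parameters and finite type is the equivariant positivity predicted in \cite{AM16}.

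The definition \eqref{E:def} makes sense in the nil-Hecke ring of any Coxeter group, and one would like to know positivity in that generality. We do not prove this. We treat the non-equivariant coefficients for dihedral groups in Proposition~\ref{prop:dihedral}, which leaves $H_3$ and $H_4$ among the finite irreducible groups. In indefinite Kac--Moody types, our method separates only those parameters that a single prime distinguishes. It also gives no combinatorial rule for the integers $m_k$. In type $A$, Lee \cite{Lee} proposed a combinatorial route to positivity through the Fomin--Kirillov non-negativity conjecture, but that conjecture has recently been disproved \cite{FKc}.

We next outline the argument and indicate the origin of its ingredients. In characteristic $p$ we replace the adjoint representation by a graded module $V$, obtained from a Jantzen filtration \cite[II.8]{Jan}. Each graded piece can be dilated separately, and this supplies the independent parameters. In finite type the filtration comes from the classical ideal generated by the short roots \cite{Hog}. The idea of splitting the adjoint representation in order to realize unequal parameters is due to Kato \cite{Kat09,Kat11} for symplectic groups, and it was taken up by Antor \cite{Ant} for $F_4$.

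From $V$ we form an analogue of the Steinberg variety, with one component $\cZ_w$ for each $w$. For the adjoint representation, such components are used in \cite[\S3.4]{CG} to realize the elements of $W$. Similar incidence varieties on log resolutions appear in \cite{Huh16} and in the recent paper \cite{LSY}. We show that the class of $\cZ_w$ is \eqref{E:def}, by an interpolation argument modeled on those of Maulik--Okounkov \cite{MO} and Rim\'anyi--Varchenko \cite{RV}. Positivity then follows from a version of Graham's argument \cite{Gra}.

\subsection{Conventions and notation}
In \S\S\ref{s:prel}--\ref{s:segre} we work over an algebraically closed field $\kk$ of characteristic $p$. Varieties are reduced and irreducible, and subvarieties are closed. We use the equivariant Chow groups of Edidin and Graham \cite{EGa}. A character $\chi$ is identified with the first Chern class of the one-dimensional module of weight $\chi$. For a module $M$ we identify the equivariant Chow groups of $X$ and $X\times M$ by flat pull-back. The main notation is introduced in the following places.\smallskip

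$I(w)$, inversion set \dotfill \S\ref{ss:KM}\smallskip

$\cN$, $D_v$, nil-Hecke ring and its Schubert basis \dotfill \S\ref{ss:nil}\smallskip

$\tau_w$, Demazure--Lusztig elements \dotfill \S\ref{s:DL}\smallskip

$V$, $\lambda_\beta$, the exotic module and its root forms \dotfill \S\ref{s:jantzen}\smallskip

$\cZ_w$, Steinberg component \dotfill \S\ref{ss:steinberg}\smallskip

$\Lambda_w$, exotic Verma cycle \dotfill \S\ref{ss:segre}

\section{Preliminaries on flag varieties}\label{s:prel}

We treat the finite and Kac--Moody cases together. A reader interested only in finite type may take $G$ to be a reductive group and $\g_\Z$ a Chevalley lattice.

\subsection{Groups and Schubert varieties}\label{ss:KM}
Let $(a_{ij})$ and $d_i$ be as in the introduction. Let $Y$ be the free abelian group on symbols $h_i$ and $\varpi_i$. Define the simple roots $\alpha_j\in Y^*$ by
\[
\alpha_j(h_i)=a_{ij},\qquad \alpha_j(\varpi_i)=\delta_{ij}.
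\]
Let $\g$ be the Kac--Moody algebra over $\Q$ with Cartan subalgebra $Y\otimes\Q$ and Chevalley generators $e_i,f_i$. It has an invariant symmetric bilinear form with
\begin{equation}\label{E:form}
(h_i,h)=d_i\,\alpha_i(h),\qquad(\varpi_i,\varpi_j)=0,\qquad(e_i,f_i)=d_i .
\end{equation}
The weight spaces $\g_\beta$ and $\g_\gamma$ are orthogonal unless $\beta+\gamma=0$; see \cite[Theorem 2.2]{Kac}. For $w\in W$ let $I(w)$ be the set of positive roots $\beta$ with $w^{-1}\beta<0$. It consists of $\ell(w)$ real roots.

Let $G$ be the corresponding minimal Kac--Moody group over $\kk$. It contains the torus $T$ with cocharacter lattice $Y$, and a root subgroup $x_\beta:\kk\to G$ for each real root $\beta$. It is generated by $T$ and the $x_{\pm\alpha_i}$. The subgroup $B$ is generated by $T$ and the $x_\beta$ with $\beta>0$. We denote an element of $W$ and a representative in $G$ by the same letter. We need the following standard facts; see \cite{Tit,Rem,Mar} for the first and \cite{Mat88,Mat89} for the other two.

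\begin{itemize}
\item[(F1)] There is a lattice $\g_\Z\subseteq\g$, graded by the root lattice and stable under the divided powers of $\ad e_i$ and $\ad f_i$. Its parts of weight $0$, $\alpha_i$, $-\alpha_i$ are $Y$, $\Z e_i$, $\Z f_i$. The group $G$ acts on $\g_\kk=\g_\Z\otimes\kk$. Here $T$ acts by the grading, and the $x_{\pm\alpha_i}$ act by the exponential series in the divided powers.
\item[(F2)] $G/B$ is the disjoint union of the cells $X(w)^\circ=BwB/B$. The set $X(w)=\bigsqcup_{u\le w}X(u)^\circ$ is a projective variety, on which $T$ and each $x_\beta$, $\beta>0$, act algebraically. Put $n(c)=\prod_{\beta\in I(u)}x_\beta(c_\beta)$, in the order given by a reduced word for $u$. Then $c\mapsto n(c)uB$ is an isomorphism $\Abb^{I(u)}\to X(u)^\circ$.
\item[(F3)] For a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, the Bott--Samelson variety is smooth and projective, and it maps birationally and $T$-equivariantly onto $X(w)$. It is covered by $2^\ell$ charts $\Abb^\ell$, on which the map is $z\mapsto g_1(z_1)\cdots g_\ell(z_\ell)B$. Each $g_k(z)$ is either $x_{\alpha_{i_k}}(z)s_{i_k}$ or $x_{-\alpha_{i_k}}(z)$.
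\end{itemize}

\subsection{Schubert classes and the nil-Hecke ring}\label{ss:nil}
Let $S=\operatorname{Sym}_\Z Y^*$, and let $Q$ be its fraction field. Let $J$ be the set of valuations $\nu(i)$, and write $\hbar=(\hbar_j)_{j\in J}$. Put $\T=T\times\Gm^J$. The second factor has coordinate characters $\hbar_j$ and acts trivially on $G/B$.

Consider the twisted group ring $\cA=\bigoplus_{u\in W}Q[\hbar]\,u$, in which $W$ fixes the $\hbar_j$. Put
\[
D_i=\alpha_i^{-1}(s_i-1)\in\cA .
\]
These elements satisfy the braid relations, so $D_v$ is defined for $v\in W$. The sum $\cN=\bigoplus_vS[\hbar]\,D_v$ is a subring of $\cA$, the nil-Hecke ring \cite{KK}. We grade it by $\deg Y^*=\deg\hbar_j=1$ and $\deg D_i=-1$. Expanding along a reduced word gives
\begin{equation}\label{E:lead}
D_v=\Bigl(\prod_{\beta\in I(v)}\beta\Bigr)^{-1}v+\bigl(\text{a $Q$-linear combination of elements } u<v\bigr).
\end{equation}

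By the localization theorem \cite{Bri,EGb}, the classes $[u]$ of the fixed points $uB$, $u\le w$, form a $Q[\hbar]$-basis of $A^\T_*(X(w))\otimes_SQ$. We identify $[u]$ with $u\in\cA$. Then
\[
[X(v)]=D_v .
\]
Indeed, the fixed points of the Bott--Samelson variety of $v$ are the origins of the charts in (F3). They are indexed by $\epsilon\in\{0,1\}^\ell$, with tangent weights $-s_{i_1}^{\epsilon_1}\cdots s_{i_k}^{\epsilon_k}\alpha_{i_k}$. The localization formula for its fundamental class is therefore the expansion of $D_{i_1}\cdots D_{i_\ell}$.

The Schubert classes generate $A^\T_*(X(w))$, because of the cell decomposition. Hence
\[
A^\T_*(X(w))=\bigoplus_{v\le w}S[\hbar]\,D_v\subseteq\cN .
\]
The same description applies to equivariant homology over $\mathbb C$. This is how we compare the two characteristics.

\subsection{A positivity lemma}
The following is a variant of \cite[Theorem 3.2]{Gra}.

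\begin{lemma}\label{lem:graham}
Let $M$ be a finite-dimensional representation of $B\times\Gm^J$, on which $\T$ and the $x_\beta$, $\beta>0$, act algebraically. Let $\chi_1,\dots,\chi_m$ be its $\T$-weights, listed with multiplicity. Let $Z\subseteq X(w)\times M$ be a subvariety stable under $B\times\Gm^J$. Then $[Z]\in A_*^\T(X(w))$ is a non-negative integer combination of the classes
\[
\Bigl(\prod_{k\in K}\chi_k\Bigr)[X(v)],\qquad K\subseteq\{1,\dots,m\},\quad v\le w .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, then $Z$ is a Schubert variety.

Otherwise choose a basis of weight vectors. Omit one whose $T$-weight is minimal in the dominance order, say of $\T$-weight $\chi_m$. The others span a stable hyperplane $M'$. If $Z\subseteq X(w)\times M'$, then the class of $Z$ in $X(w)\times M$ is $\chi_m$ times its class in $X(w)\times M'$.

If not, the Gysin pull-back of $[Z]$ to the Cartier divisor $X(w)\times M'$ is an effective cycle. It defines the same element of $A_*^\T(X(w))$ as $[Z]$. Its irreducible components are stable under the connected groups $\T$ and $x_\beta(\kk)$, which generate $B\times\Gm^J$. In both cases the induction hypothesis applies.
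\end{proof}

\section{Demazure--Lusztig operators with unequal parameters}\label{s:DL}

\subsection{Definition and basic properties}
Simple roots in the same $W$-orbit have the same length, hence the same $d_i$. So for a real root $\beta=u\alpha_i$ we may put $\nu(\beta)=\nu(i)$ and $\hbar_\beta=\hbar_{\nu(\beta)}$.

In the description of \S\ref{ss:nil}, the operator $\partial_i$ is right multiplication by $D_i$. The operator $-\mathfrak s_i$ sends $[u]$ to $[us_i]$, so it is right multiplication by $s_i$. Thus $\cT_i$ is right multiplication by
\[
\tau_i:=s_i+\hbar_{\alpha_i}D_i=1+(\hbar_{\alpha_i}+\alpha_i)D_i\in\cN ,
\]
and the class \eqref{E:def} is
\[
\tau_w:=\tau_{i_1}\cdots\tau_{i_\ell}=\sum_v c^T_\hbar(v;w)\,D_v .
\]
We take this as the definition in the Kac--Moody case. The $\tau_i$ satisfy the Coxeter relations of $W$ \cite{Lus}; this also follows from Proposition~\ref{prop:interp} below. For $w=v$ the leading coefficient is
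\[
\varepsilon_v:=\prod_{\beta\in I(v)}(\hbar_\beta+\beta).
\]

\begin{remark}\label{rem:allparam}
There is no room for more than one parameter per conjugacy class. Suppose that $s_is_j$ has odd order, and that $s_i+k_iD_i$ and $s_j+k_jD_j$ satisfy the braid relation. The leading coefficient of one side has the factor $k_i+\alpha_i$. In the leading coefficient of the other side, the factor involving the root $\alpha_i$ is $k_j+\alpha_i$. Hence $k_i=k_j$.
\qede\end{remark}

\subsection{An interpolation property}
Put
\[
\cE=\bigoplus_{u\in W}Q[\hbar]\,\varepsilon_u\,u\subseteq\cA .
\]

\begin{prop}\label{prop:interp}
The element $\tau_w$ is the unique element of $\cN\cap\cE$ that is homogeneous of degree $0$ and specializes to $w$ at $\hbar=0$.
\end{prop}

\begin{proof}
Clearly $\tau_w$ lies in $\cN$, has degree $0$, and specializes to $w$. To see that it lies in $\cE$, it suffices to check that $\cE\tau_i\subseteq\cE$. We have
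\[
\varepsilon_u\,u\,\tau_i=\varepsilon_u\,\frac{\hbar_{\alpha_i}+u\alpha_i}{u\alpha_i}\;us_i-\varepsilon_u\,\frac{\hbar_{\alpha_i}}{u\alpha_i}\;u .
\]
If $us_i>u$, then $\varepsilon_{us_i}=\varepsilon_u(\hbar_{\alpha_i}+u\alpha_i)$. If $us_i<u$, then $\varepsilon_{us_i}$ divides $\varepsilon_u$. In both cases the right-hand side belongs to $\cE$.

For uniqueness, let $\gamma=\sum_v\gamma_vD_v\in\cN\cap\cE$ have degree $0$ and vanish at $\hbar=0$. Suppose that $\gamma\ne0$, and choose $u$ maximal with $\gamma_u\ne0$. By \eqref{E:lead}, the coefficient of $u$ in $\gamma$ is $\gamma_u/\prod_{\beta\in I(u)}\beta$. So $\varepsilon_u$ divides $f\gamma_u$ in $(S\otimes\Q)[\hbar]$ for some non-zero $f\in S$.

The factors of $\varepsilon_u$ are pairwise non-proportional linear forms, and none of them divides $f$. Therefore $\varepsilon_u$ divides $\gamma_u$. Both have degree $\ell(u)$, so $\gamma_u=c\,\varepsilon_u$ with $c\in\Q$. Setting $\hbar=0$ gives $c=0$, a contradiction.
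\end{proof}

\section{The Jantzen filtration of the adjoint representation}\label{s:jantzen}

Let $\Z_{(p)}$ be the localization of $\Z$ at $p$. For $j\ge0$ put
\[
\g^j=\{x\in\g_\Z:\ (x,\g_\Z)\subseteq p^j\Z_{(p)}\},
\]
and let $F^j\subseteq\g_\kk$ be the span of the image of $\g^j$.

The lattice $\g^j$ is graded by the root lattice. If $\theta$ is the $n$-th divided power of $\ad e_i$ or $\ad f_i$, then $(\theta x,y)=(-1)^n(x,\theta y)$, so $\theta$ preserves $\g^j$. By (F1), the $F^j$ form a decreasing sequence of $G$-submodules. Define
\[
V_j=F^j/F^{j+1},\qquad V=\bigoplus_{j\in J}V_j .
\]
We let $\Gm^J$ act on $V_j$ through $\hbar_j$; this commutes with $G$. We write $V^\gamma$ for the $T$-weight space of weight $\gamma$, and $\xi^\gamma$ for the component of a vector $\xi$ in it. The weight spaces are finite-dimensional, and the non-zero weights are roots.

\begin{prop}\label{prop:V}
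Let $\beta$ be a real root.
\begin{itemize}
\item[(a)] $V^\beta$ is spanned by one non-zero vector $v_\beta$, of $\T$-weight $\hbar_\beta+\beta$.
\item[(b)] There is a non-zero linear form $\lambda_\beta$ on $V^0$ such that
\[
x_\beta(c)\,\xi=\xi+c\,\lambda_\beta(\xi)\,v_\beta\qquad\text{for all }\xi\in V^0,\ c\in\kk .
\]
\end{itemize}
\end{prop}

\begin{proof}
Conjugating by $W$, we may assume that $\beta=\alpha_i$. By \eqref{E:form}, a multiple $ne_i$ lies in $\g^j$ if and only if $p^j$ divides $nd_i$. Hence $F^j$ contains the line $\kk e_i$ if $j\le\nu(i)$, and has no vector of weight $\alpha_i$ otherwise. This proves (a), with $v_\beta$ the image of $e_i$ in $V_{\nu(i)}$.

No multiple $n\alpha_i$ with $n\ge2$ is a root, so the formula in (b) holds for some linear form $\lambda_\beta$. By \eqref{E:form} we have $(\varpi_i,Y)=d_i\Z$. Thus $\varpi_i\in\g^{\nu(i)}$, and $\varpi_i$ defines a vector of weight $0$ in $V_{\nu(i)}$. Since $x_{\alpha_i}(c)\varpi_i=\varpi_i-ce_i$, the form $\lambda_\beta$ takes the value $-1$ on this vector.
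\end{proof}

These two properties are all that we use. In finite type with $d_i\in\{1,p\}$, the non-zero weights of $V_0$ are the long roots and those of $V_1$ are the short roots.

\section{Exotic Steinberg components and positivity}\label{s:steinberg}

\subsection{The incidence variety}\label{ss:steinberg}
Let $V^+\subseteq V$ be the sum of $V^0$ and of the weight spaces of the positive roots. It is stable under $B\times\Gm^J$.

Fix $w\in W$. Choose an integer $n\geq 0$ that bounds the heights of all roots in $I(u)$, for all $u\le w$. Let $M$ be the quotient of $V^+$ by the sum of the weight spaces of height greater than $n$. This is a finite-dimensional representation as in Lemma~\ref{lem:graham}. In finite type we take $n$ so large that $M=V^+$.

For $u\le w$, let $M_u\subseteq M$ be the sum of the weight spaces whose weight is not in $I(u)$. Its preimage in $V^+$ is $V^+\cap uV^+$. By Proposition~\ref{prop:V}(a), the subspace $M_u$ has codimension $\ell(u)$, and the product of the $\T$-weights of $M/M_u$ is $\varepsilon_u$. Put
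\[
\cZ=\{(gB,\xi)\in X(w)\times M:\ g^{-1}\tilde\xi\in V^+\},
\]
where $\tilde\xi\in V^+$ is a lift of $\xi$. For $g=bu$ with $b\in B$, the condition says that $b^{-1}\xi\in M_u$. So it does not depend on the lift. The set $\cZ$ is stable under $B\times\Gm^J$.

\begin{lemma}\label{lem:closed}
The set $\cZ$ is closed in $X(w)\times M$. Its part $\cZ_u^\circ$ over $X(u)^\circ$ is irreducible of dimension $\dim M$.
\end{lemma}

\begin{proof}
Choose $\tilde\xi$ to depend linearly on $\xi$. On each chart of (F3), the vector $(g_1(z_1)\cdots g_\ell(z_\ell))^{-1}\tilde\xi$ is a polynomial function of $(z,\xi)$, since $\ad e_i$ and $\ad f_i$ are locally nilpotent. So the preimage of $\cZ$ in the product of the Bott--Samelson variety with $M$ is closed. The map to $X(w)\times M$ is proper and surjective, hence $\cZ$ is closed.

By (F2) there is an isomorphism
\begin{equation}\label{E:chart}
\Abb^{I(u)}\times M_u\longrightarrow\cZ^\circ_u,\qquad(c,\eta)\longmapsto\bigl(n(c)uB,\;n(c)\eta\bigr),
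\end{equation}
which proves the second assertion.
\end{proof}

Let $\cZ_w$ be the closure of $\cZ_w^\circ$. It is a subvariety of $\cZ$, stable under $B\times\Gm^J$. Consider the open set
\[
M_{\mathrm{reg}}=\{\xi\in M:\ \lambda_\beta(\xi^0)\ne0\text{ for all }\beta\in I(w)\}.
\]
By Proposition~\ref{prop:V}(b), it contains vectors of weight $0$.

\begin{lemma}\label{lem:graph}
Over $M_{\mathrm{reg}}$, the variety $\cZ_w$ is the graph of a morphism $\phi:M_{\mathrm{reg}}\to X(w)$. Moreover $\phi(\xi)=wB$ if $\xi$ has weight $0$.
\end{lemma}

\begin{proof}
Take $u=w$ in \eqref{E:chart}, and put $\xi=n(c)\eta$. Then $\xi^0=\eta^0$. For a positive root $\gamma$ of height at most $n$, the component $\xi^\gamma$ is a sum of terms of the form
\[
c_{\beta_1}\cdots c_{\beta_k}\cdot(\text{a linear function of }\eta^\delta),\qquad\beta_1+\dots+\beta_k+\delta=\gamma .
\]
Therefore
\[
\xi^\gamma=\begin{cases}
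c_\gamma\,\lambda_\gamma(\eta^0)\,v_\gamma+P_\gamma&\text{if }\gamma\in I(w),\\
\eta^\gamma+P_\gamma&\text{if }\gamma\notin I(w).
\end{cases}
\]
Here $P_\gamma$ is a polynomial in those $c_\beta$ and $\eta^\delta$ for which $\beta$ and $\delta$ have height less than that of $\gamma$.

For $\xi\in M_{\mathrm{reg}}$ we can solve these equations by induction on the height. They determine $(c,\eta)$ uniquely, as a regular function of $\xi$. So over $M_{\mathrm{reg}}$ the set $\cZ_w^\circ$ is the graph of a morphism $\phi$. The graph is closed in $X(w)\times M_{\mathrm{reg}}$, so passing to the closure adds no points over $M_{\mathrm{reg}}$. If $\xi$ has weight $0$, the solution is $c=0$, $\eta=\xi$.
\end{proof}

\subsection{The class of a Steinberg component}

\begin{theorem}\label{thm:class}
In $A^\T_*(X(w))$ we have $[\cZ_w]=\tau_w$.
\end{theorem}

\begin{proof}
We verify the conditions of Proposition~\ref{prop:interp}. The class $[\cZ_w]$ lies in $\cN$, and it has degree $0$ because $\dim\cZ_w=\dim M$.

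Next we show that $[\cZ_w]\in\cE$. Let $\cZ'=\bigsqcup_{u\le w}\{uB\}\times M_u$ be the part of $\cZ$ over the $T$-fixed points. Stratify $\cZ\smallsetminus\cZ'$ by the Schubert cell, and then by the first coordinate $c_\beta$ that does not vanish. Each stratum carries the invertible $\T$-eigenfunction $c_\beta$, on which $\Gm^J$ acts trivially. Its equivariant Chow group is therefore annihilated by $\beta$.

By the excision sequence, there is a product of roots $f$ such that $f\cdot[\cZ_w]$ is pushed forward from $A^\T_*(\cZ')$. The latter module is generated over $S[\hbar]$ by the fundamental classes of the spaces $\{uB\}\times M_u$. Their images in $A_*^\T(X(w))$ are the elements $\varepsilon_u\,u$. Since $f$ is invertible in $Q$, we conclude that $[\cZ_w]\in\cE$.

Finally, setting $\hbar=0$ amounts to restricting the action from $\T$ to $T$. Choose $\xi\in M_{\mathrm{reg}}$ of weight $0$. The inclusion of $X(w)\times\{\xi\}$ is a $T$-equivariant section of $X(w)\times M\to X(w)$. So Gysin pull-back along it is inverse to flat pull-back. By Lemma~\ref{lem:graph}, it sends $[\cZ_w]$ to the class of the point $\phi(\xi)=wB$. Thus $[\cZ_w]$ specializes to $w$.
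\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:KM} and \ref{thm:pos}(a)]
Apply Lemma~\ref{lem:graham} to $\cZ_w$, and use Theorem~\ref{thm:class}. Every $\T$-weight of $M$ has the form $\hbar_j+\gamma$, where $\gamma$ is zero or a positive root. This proves Theorem~\ref{thm:KM}.

In finite type all roots are real. The weights of $M$ are then the $\hbar_\beta+\beta$ for $\beta\in R^+$, each occurring once, together with copies of $\hbar_0$ and $\hbar_1$. This proves Theorem~\ref{thm:pos}(a).
\end{proof}

\section{The deformed CSM class as a Segre class}\label{s:segre}

In this section $W$ is finite and $J=\{0,1\}$. Put $X=G/B$ and $N=\dim X$. We regard $\cZ_w$ as a subvariety of the smooth variety $X\times V^+$.

\subsection{Exotic Verma cycles: proof of Theorem \ref{thm:main}}\label{ss:segre}
Let $L_j\subseteq V_j$ be the sum of the weight spaces of the positive roots, and put $L=L_0\oplus L_1$. These are $B$-submodules, and $V^+=V^0\oplus L$. Define
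\[
E_j=G\times^BL_j\subseteq X\times V_j,\qquad E=E_0\oplus E_1 .
\]
In the chart \eqref{E:chart}, the intersection $\cZ_u^\circ\cap(X\times L)$ is $\Abb^{I(u)}\times(L\cap uL)$. It is contained in $E$, and it has dimension $N=\dim\cZ_w-\dim V^0$. Hence $\cZ_w$ meets $X\times L$ properly. We define the exotic Verma cycle as the intersection cycle
\[
\Lambda_w:=[\cZ_w]\cdot[X\times L].
\]
It is effective, of dimension $N$, and it is supported on $E\cap(X\times L)$. Its components are stable under $B\times\Gm^2$. By Theorem~\ref{thm:class}, its class as a cycle in $X\times L$ is $\tau_w$.

Write $\tau_w=\sum_{r,s}\gamma_{rs}\hbar_0^r\hbar_1^s$ with $\gamma_{rs}\in A^T_*(X)$. Lemma~\ref{lem:graham}, applied to $L$, shows that only exponents $r\le\dim L_0$ and $s\le\dim L_1$ occur.

The Segre class \eqref{E:segre} depends only on the closure $\overline\Lambda_w$ and on the restrictions to it of the two bundles $\mathcal O(1)$. We may therefore compute it in
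\[
X\times\Pbb(L_0\oplus\one)\times\Pbb(L_1\oplus\one).
\]
This space is the quotient by $\Gm^2$ of an open subset of $X\times(L_0\oplus\one)\times(L_1\oplus\one)$. Since $\Lambda_w$ is stable under both dilations, the preimage of $\overline\Lambda_w$ is the restriction of $\Lambda_w\times\Abb^2$. Under the quotient the character $\hbar_j$ becomes $\zeta_j$. It follows that
\[
[\overline\Lambda_w]_T=\sum_{r,s}\zeta_0^r\zeta_1^s\cap\overline q^{\,*}\gamma_{rs}.
\]

Let $q_j$ be the map from $\Pbb(L_j\oplus\one)$ to a point, and let $\chi$ run over the $T$-weights of $L_j$. The projective bundle formula gives
\[
\sum_{a\ge0}\hbar_j^{-a}\,q_{j*}(\zeta_j^a)=\prod_\chi(\hbar_j+\chi)^{-1},
\]
and the terms with $a<\dim L_j$ vanish. So for $r\le\dim L_j$,
\[
\sum_{a\ge0}\hbar_j^{-a}\,q_{j*}(\zeta_j^{a+r})=\hbar_j^{\,r}\prod_\chi(\hbar_j+\chi)^{-1}.
\]
Using this for $j=0$ and $j=1$, we obtain
\[
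\Segre^T_\hbar(\Lambda_w)=\frac{\sum_{r,s}\gamma_{rs}\hbar_0^r\hbar_1^s}{\prod_{\alpha\in R^+}(\hbar_\alpha+\alpha)}=\frac{\tau_w}{\prod_{\alpha\in R^+}(\hbar_\alpha+\alpha)} .
\]
This is Theorem~\ref{thm:main}.\qed

\subsection{Log-concavity: proof of Theorem \ref{thm:pos}(b)}
The $m_k$ are non-negative integers by part (a). At $\hbar=0$ the polynomial $c^T_\hbar(v;w)$ is the coefficient of $D_v$ in $w$, which is non-zero for $v\le w$ \cite{KK,Bil}. So the combination in part (a) is not empty, and the $m_k$ are not all zero.

Let $Y(v)$ be the opposite Schubert variety. In any characteristic, the classes $[Y(v)]_T$ are dual to the classes $[X(v)]_T$. Also $X(u)^\circ\cap Y(v)$ is irreducible of dimension $\ell(u)-\ell(v)$ if $v\le u$, and empty otherwise \cite{Ric}. Let $\pi:X\times V^+\to V^+$ be the projection. By Theorem~\ref{thm:class},
\begin{equation}\label{E:coef}
c^T_\hbar(v;w)=\pi_*\bigl([\cZ_w]\cdot[Y(v)\times V^+]\bigr).
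\end{equation}

We claim that $\cZ_w\cap(Y(v)\times V^+)$ is irreducible of dimension $e:=\dim V^+-\ell(v)$. Each of its components has dimension at least $e$, since the ambient variety is smooth. By $B$-stability, the part of $\cZ_w$ over $X(u)^\circ$ is isomorphic over $X(u)^\circ$ to a product $X(u)^\circ\times\Phi_u$. For $u=w$ we have $\Phi_w=M_w$, and the corresponding part of the intersection is irreducible of dimension $e$. For $u<w$ the product lies in the boundary of $\cZ_w$, so $\ell(u)+\dim\Phi_u<\dim V^+$. The corresponding part of the intersection then has dimension less than $e$. This proves the claim.

The class \eqref{E:coef} is non-zero. It is therefore a positive multiple of the class of one $\T$-stable subvariety $\Omega\subseteq V^+$. Now forget the action of $T$, and choose an integer $m>\ell(v)$. The product $\Omega\times\Abb^m\times\Abb^m$ defines a subvariety of
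\[
\Pbb\bigl((V^+\cap V_0)\oplus\kk^m\bigr)\times\Pbb\bigl((V^+\cap V_1)\oplus\kk^m\bigr).
\]
As in \S\ref{ss:segre}, its class is a positive rational multiple of $\sum_km_k\,\zeta_0^{\ell(v)-k}\zeta_1^k$. Up to a common factor, the $m_k$ are thus consecutive mixed intersection numbers of two nef classes on an irreducible projective variety.

For two ample classes, such numbers are positive and log-concave, by the Khovanskii--Teissier inequalities. These hold in any characteristic \cite[\S1.6]{Laz}. A limit of positive log-concave sequences is log-concave and has no internal zeros; compare \cite{Huh12}.\qed

\begin{example}\label{ex:B2}
In type $B_2$ let $\alpha_1$ be long and $\alpha_2$ short. Put $a=\hbar_0$ and $b=\hbar_1$. The non-equivariant coefficients for the open cell are as follows, with $v$ given by a reduced word.
\[
\begin{array}{c|cccccccc}
v&\id&1&2&21&12&121&212&1212\\ \hline
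c_\hbar(v;w_0)&1&2a+2b&a+2b&a^2+ab&ab+2b^2&a^2b&ab^2&a^2b^2\\
c(v;w_0)&1&4&3&2&3&1&1&1
\end{array}
\]
An example of an equivariant coefficient is
\[
c^T_\hbar(s_2s_1;w_0)=\bigl((a+\alpha_1)+(b+\alpha_2)\bigr)\,(a+\alpha_1+2\alpha_2).
\]
It has the form given in Theorem~\ref{thm:pos}(a), since $\alpha_1+2\alpha_2$ is long.
\qede\end{example}

\section{Consequences of positivity}

\subsection{Ordinary CSM classes: proof of Corollary \ref{cor:ordinary}}
For (a), identify the root system of $G^\vee$ with the set consisting of the long roots and of $p$ times the short roots. Then $D_i^\vee=D_i$ if $\alpha_i$ is long, and $D_i^\vee=D_i/p$ if $\alpha_i$ is short. Hence $s_i+D_i^\vee$ is the specialization of $\tau_i$ at $(\hbar_0,\hbar_1)=(1,1/p)$, and $D_v=p^{\ell_1(v)}D_v^\vee$. It follows that
\[
c^\vee(v;w)=\sum_{k=0}^{\ell(v)}p^{\ell_1(v)-k}\,m_k,\qquad\text{whereas}\qquad c(v;w)=\sum_{k=0}^{\ell(v)}m_k .
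\]
The inequalities follow because each $m_k$ is non-negative.

For (b), set $(\hbar_0,\hbar_1)=(1,0)$. Then $\tau_i=s_i$ whenever $\alpha_i$ is short. Let $W'$ be the subgroup generated by these $s_i$. It permutes the long positive roots, and hence the simple roots of $H$. Move all factors from $W'$ in $\tau_w$ to the right. We get
\[
\tau_w|_{(1,0)}=\tau^H_y\cdot w',\qquad w=yw',
\]
where $w'\in W'$, the element $y$ lies in the Weyl group of $H$, and $\tau_y^H$ is the Demazure--Lusztig element of $H$ with all parameters equal to $1$.

The stabilizer of $w'B$ in $H$ is $B\cap H$. So $h\mapsto hw'B$ defines a $T$-equivariant embedding of $H/(B\cap H)$ in $G/B$. It sends the fixed point $u$ to $uw'$, and the Schubert cell of $y$ onto $(B\cap H)wB/B$. By \cite[Theorem 6.4]{AM16} for $H$, the element $\tau_y^Hw'$ is the equivariant CSM class of this orbit. Its non-equivariant coefficient at $[X(v)]$ is therefore $m_0$. By additivity of CSM classes, the coefficient for the complement is $\sum_{k\ge1}m_k\ge0$.\qed

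\subsection{Affine Weyl groups and dihedral groups}\label{ss:coxeter}
Suppose that the roots in one $W$-orbit are rescaled by a positive real number, and that the corresponding parameter is rescaled by the same number. The $\tau_i$ are unchanged, and each $D_v$ is multiplied by a positive number. So coefficientwise positivity with independent parameters does not depend on the choice of root lengths.

\begin{corol}
Let $W$ be an irreducible finite or affine Weyl group, with an independent parameter for each conjugacy class of reflections. Then every $c^T_\hbar(v;w)$ is a polynomial in the parameters and the simple roots with non-negative coefficients.
\end{corol}

\begin{proof}
By Theorem~\ref{thm:KM} and the preceding observation, it suffices to find a Cartan matrix for $W$ and a prime $p$ such that $\nu$ separates the conjugacy classes. There is nothing to do if there is a single class. The remaining finite types were treated above. For the remaining affine types we make the following choices, in the notation of \cite{Kac}.
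\[
\begin{array}{c|ccccc}
W&\widetilde A_1&\widetilde B_n\ (n\ge3)&\widetilde C_n\ (n\ge2)&\widetilde F_4&\widetilde G_2\\ \hline
\text{number of classes}&2&2&3&2&2\\
\text{Cartan matrix}&A_2^{(2)}&B_n^{(1)}&A_{2n}^{(2)}&F_4^{(1)}&G_2^{(1)}\\
\text{values of }d_i&1,4&1,2&1,2,4&1,2&1,3\\
p&2&2&2&2&3
\end{array}
\]
In each column the number of distinct valuations equals the number of classes.
\end{proof}

Since $c_\hbar(s_i;s_i)=\hbar_{\alpha_i}$, a real specialization of the parameters makes all the non-equivariant classes effective if and only if every parameter is non-negative.

A non-crystallographic group has no flag variety, but $\cN$ and the $\tau_w$ are defined from its real root system. In rank two there is a direct argument.

\begin{prop}\label{prop:dihedral}
For a finite dihedral group, the non-equivariant polynomials $c_\hbar(v;w)$ have non-negative real coefficients.
\end{prop}

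\begin{proof}
We have $c_\hbar(\id;w)=1$, and $c_\hbar(w_0;w_0)$ is a product of parameters. So let $0<m=\ell(v)<\ell(w_0)$, and let $s_i$ be the last letter of $v$. Let $\omega$ be minus the $i$-th fundamental weight. From $\tau_j\,\mu=s_j(\mu)\,\tau_j-\hbar_{\alpha_j}\langle\mu,\alpha_j^\vee\rangle$ for linear forms $\mu$, we obtain the usual commutation formula
\[
\tau_w\,\omega=w(\omega)\,\tau_w+\sum_{\beta>0,\ w\beta<0}\hbar_\beta\,\langle-\omega,\beta^\vee\rangle\,\tau_{ws_\beta}.
\]
Let $\cN$ act on polynomials, so that $\tau_u(1)=1$. Iterate the formula $m$ times, apply it to $1$, and set the roots equal to $0$. The left-hand side becomes $c_\hbar(v;w)\,D_v(\omega^m)$, since $D_u(\omega^m)=0$ for the other element $u$ of length $m$. The right-hand side becomes the sum of
\[
\prod_{k=1}^m\hbar_{\beta_k}\langle-\omega,\beta_k^\vee\rangle
\]
over all chains $w>ws_{\beta_1}>\dots>ws_{\beta_1}\cdots s_{\beta_m}$. This sum has non-negative coefficients.

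It remains to see that $D_v(\omega^m)>0$. Take $w=v$, and consider the chain that deletes the letters of $v$ from the left. Its members send $\omega$ to distinct weights, so it contributes a non-zero term. Since $c_\hbar(v;v)$ is a product of parameters, $D_v(\omega^m)$ is positive.
\end{proof}

\end{document}
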